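# One short proof of the real and complex stability theorems for LSCC phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Daubechies, Dym and Lu proved that phase retrieval from locally stable and conditionally connected (LSCC) measurements is stable at a signal whose associated graph is well connected. Their bound uses the Cheeger constant over $\mathbb R$ and the algebraic connectivity over $\mathbb C$. The two theorems have separate proofs, and the complex one rests on a technical relaxation lemma. We prove both by one short argument, with no auxiliary lemma and with smaller constants. The idea is to normalize the weighted mean of the local phases to be nonnegative.

## 1. Setting and statement

Let $\mathcal B$ be a Banach space over $F\in\{\mathbb R,\mathbb C\}$, let $\mathbb T=\{\xi\in F:|\xi|=1\}$, and let $1\le p<\infty$. Let $G=(V,E)$ be a finite or infinite graph of degree at most $D$. Edges are unordered and counted once.

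An LSCC scheme [1, Definition 2.5] attaches a finite family of bounded linear functionals $\Phi_v$ to each vertex $v$, and another such family $\Psi_e$ to each edge $e$. We need only the following properties, valid for all $f,g,x\in\mathcal B$.

- **(L) Local stability.** $\displaystyle\min_{\xi\in\mathbb T}\|\Phi_v(g-\xi f)\|_p\le C_0\,\big\||\Phi_vf|-|\Phi_vg|\big\|_p$ for every $v$.
- **(E) Edge domination.** $\|\Psi_ex\|_p\le C_1\|\Phi_vx\|_p$ whenever $v$ is an endpoint of $e$.
- **(S) Summability.** $\|\Phi x\|_p^p:=\sum_v\|\Phi_vx\|_p^p<\infty$, where $\Phi=(\Phi_v)_{v\in V}$.

Every LSCC scheme has these properties. Property (E) is one of the axioms. Property (L) is assumed in [1] on the range of a projection $P_v$ with $\Phi_vP_v=\Phi_v$, so it holds on all of $\mathcal B$. Property (S) follows from the assumed frame bound $\|\Phi_vx\|_p\le B\|P_vx\|$ and exhaustion bound $\sum_v\|P_vx\|^p\le K^p\|x\|^p$. The norm in (S) is the one used in the proofs of the main theorems of [1]; see also §4.3.

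We use (E) only through the inequality
$$
\sum_{e\ni v}\|\Psi_ex\|_p^p\le\Delta\,\|\Phi_vx\|_p^p\qquad(v\in V,\ x\in\mathcal B).\tag{1}
$$
It holds with $\Delta=DC_1^p$. Below, $\Delta$ may be any constant for which it holds.

Fix $f\in\mathcal B$ and define weights
$$
w_v=\|\Phi_vf\|_p^p,\qquad w_e=\|\Psi_ef\|_p^p,\qquad W=\sum_vw_v<\infty .
$$
Write $w(\cdot)$ for the total weight of a set of vertices or edges, and $\partial S$ for the set of edges with exactly one endpoint in $S$. For $a:V\to F$ put
$$
\|a\|_w^p=\sum_vw_v|a_v|^p,\qquad \mathcal E(a)=\sum_{uv\in E}w_{uv}|a_u-a_v|^p .
$$
The *Cheeger constant* and, for $p=2$, the *algebraic connectivity* are
$$
h=\inf_{0<w(S)\le W/2}\frac{w(\partial S)}{w(S)},\qquad
\lambda=\inf\Big\{\frac{\mathcal E(a)}{\|a\|_w^2}:\ 0<\|a\|_w<\infty,\ \sum_vw_va_v=0\Big\}.
$$
These are the quantities $C_G(f)$ and $\lambda_G(f)$ of [1]. There, vertices and edges of weight zero are deleted. This changes nothing, because by (1) every edge at a vertex of weight zero has weight zero. We use the conventions $\inf\emptyset=\infty$ and $1/\infty=0$. If $h=0$ or $\lambda=0$, the corresponding bound below asserts nothing.

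**Theorem.** *For all $f,g\in\mathcal B$,*
$$
\min_{\xi\in\mathbb T}\|\Phi f-\xi\Phi g\|_p\le C_0(1+\kappa)\,\big\||\Phi f|-|\Phi g|\big\|_p,
$$
*where*
$$
\kappa=\begin{cases}(2^{p-1}\Delta/h)^{1/p}&\text{if }F=\mathbb R,\ 1\le p<\infty,\\[2pt] 2(\Delta/\lambda)^{1/2}&\text{if }F=\mathbb C,\ p=2.\end{cases}
$$

The main theorems of [1], Theorems 2.7 and 2.9, give the stability constants $C_2(1+h^{-1/p})$ and $C_3(1+\lambda^{-1/2})$ respectively. Taking $\Delta=DC_1^p$ recovers both in full, with the following constants.

| | In [1] | Here |
|---|---|---|
| $C_2$ | $2^{1-1/p}C_0\max\{1,\ 2^{1-1/p}D^{1/p}C_1\}$ | $C_0\max\{1,\ 2^{1-1/p}D^{1/p}C_1\}$ |
| $C_3$ | $\max\{(8C_0^2+2)^{1/2},\ 4C_0C_1D^{1/2}\}$ | $\max\{C_0,\ 2C_0C_1D^{1/2}\}$ |

## 2. Previous work and what is new

Up to the values of the constants, the theorem is due to Cheng, Daubechies, Dym and Lu [1]. They were inspired by the Cheeger bound of Grohs and Rathmair [2] for Gabor phase retrieval.

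The proof in [1] is the simplest earlier proof I know, and later work reuses it. Grohs and Rathmair [3] adapt it to Gabor measurements by "essentially replicating the proofs". Führ and Getter [4] carry the algebraic-connectivity argument over to wavelet measurements "almost verbatim". They also prove two-sided bounds in real reproducing kernel Hilbert spaces, but in terms of a different quantity, the kernel Cheeger constant.

The proof in [1, §4] has four parts.

1. An edge lemma (Lemma 4.1) compares the optimal local phases at adjacent vertices.
2. In the real case, the vertices are split by sign, and the error is decomposed differently on the two parts. The authors remark that this proof cannot be adapted to the complex case.
3. In the complex case, a technical lemma that they call crucial (Lemma 4.2) relaxes the unimodular constraint:
$$\min_{|\xi|=1}\|x-\xi y\|_2\le\sqrt2\,\min_{c\in\mathbb C}\|x-cy\|_2+\big\||x|-|y|\big\|_2 .$$
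It is proved by comparing three scalings of $y$: the optimal one, a norm-matching one and a unimodular one.
4. A second chain of estimates bounds the relaxed problem.

The proof below keeps the local phases and the edge comparison of [1], which it reproves in one line. **It eliminates part 3 and replaces parts 2 and 4 by a single argument**, in which the field matters only in the last line.

The relaxation is unnecessary because the local phases $z_v$ have modulus one, a fact that the spectral step in [1] does not exploit. After a rotation, their weighted mean is a number $m\in[0,1]$. Over $\mathbb R$, this is exactly the volume condition in the definition of $h$. Over $\mathbb C$, both $\|z-1\|_w$ and $\|z-m\|_w$ are explicit functions of $m$, and comparing them requires only $m^2\le m$.

Aligning a vector of phases by its mean, and controlling it by a spectral gap, are familiar devices in angular synchronization [5, 6, 7]. I claim no novelty for them. What is new is the resulting unified proof, its constants, and the complements in §4.

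## 3. Proof of the theorem

For each $v$, choose $z_v\in\mathbb T$ minimizing $\|\Phi_v(g-z_vf)\|_p$. Multiplying $g$ and all the $z_v$ by one element of $\mathbb T$ preserves this choice and changes neither side of the theorem. So we may assume that
$$
\sum_vw_vz_v=mW\qquad\text{with }0\le m\le1 .
$$
Put $r_v=g-z_vf$ and $R=\big(\sum_v\|\Phi_vr_v\|_p^p\big)^{1/p}$. By (L), $R\le C_0\big\||\Phi f|-|\Phi g|\big\|_p$.

Since $g-f=r_v+(z_v-1)f$ for every $v$, the triangle inequality gives
$$
\|\Phi(g-f)\|_p\le R+\|z-1\|_w.\tag{2}
$$
It therefore suffices to show that $\|z-1\|_w\le\kappa R$.

Since $(z_u-z_v)f=r_v-r_u$, the inequality $(s+t)^p\le2^{p-1}(s^p+t^p)$ and (1) give
$$
\mathcal E(z)=\sum_{uv\in E}\|\Psi_{uv}(r_v-r_u)\|_p^p\le2^{p-1}\sum_v\sum_{e\ni v}\|\Psi_er_v\|_p^p\le2^{p-1}\Delta R^p.\tag{3}
$$

If $F=\mathbb R$, the set $S=\{v:z_v=-1\}$ has weight $(1-m)W/2\le W/2$. By the definition of $h$,
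$$
\|z-1\|_w^p=2^pw(S)\le2^pw(\partial S)/h=\mathcal E(z)/h .
$$

If $F=\mathbb C$ and $p=2$, then $z-m$ has weighted mean zero and $\mathcal E(z-m)=\mathcal E(z)$. Expanding the squares with $|z_v|=1$, and using the definition of $\lambda$,
$$
\|z-1\|_w^2=2W(1-m)\le2W(1-m^2)=2\|z-m\|_w^2\le2\mathcal E(z)/\lambda .
$$

In both cases (3) yields $\|z-1\|_w\le\kappa R$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. The passage from local to global is asymptotically sharp

Magnitudes enter the proof only once, when (L) bounds $R$. From (1) and (S) alone, the proof gives
$$
\min_{\xi\in\mathbb T}\|\Phi(g-\xi f)\|_p\le(1+\kappa)R,\qquad
R^p=\sum_v\min_{\xi\in\mathbb T}\|\Phi_v(g-\xi f)\|_p^p.\tag{4}
$$
Any local estimate, including a nonuniform or Hölder one, can be inserted into (4).

In neither field can $\kappa$ in (4) be replaced by $c\kappa$ with a fixed $c<1$, as the following examples show. They concern (4) only and are not required to satisfy (L).

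*Real case.* On $\mathbb R^3$, take two vertices joined by an edge, with
$$\Phi_1x=(x_1,x_2),\qquad\Phi_2x=(x_2,x_3),\qquad\Psi x=x_2 .$$
Then (1) holds with $\Delta=1$. Let $f=(1,t,1)$ and $g=(1,0,-1)$, with $t>0$. We have $h=t^p/(1+t^p)$ and $R=2^{1/p}t$. The two sides of (4) are
$$(2^p+2t^p)^{1/p}\qquad\text{and}\qquad2^{1/p}t+2(1+t^p)^{1/p}.$$
As $t\to0$, both tend to $2$, while $R\to0$.

*Complex case.* On $\mathbb C^n$ with $n\ge3$, take the cycle $\mathbb Z/n\mathbb Z$, with
$$\Phi_vx=(x_v,x_{v+1}),\qquad\Psi_{\{v-1,v\}}x=x_v .$$
Again (1) holds with $\Delta=1$. Let $\theta=2\pi/n$, $f_k=1$ and $g_k=e^{ik\theta}$. Then $w_v=2$ and $w_e=1$, so the Fourier diagonalization of the cycle gives $\lambda=1-\cos\theta$. The square of the left side of (4) is $4n$. As $n\to\infty$,
$$
R^2=4n\big(1-\cos\tfrac\theta2\big)=o(n),\qquad \kappa^2R^2=\frac{8n}{1+\cos\frac\theta2}=(4+o(1))\,n .
$$

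### 4.2. Complex signals for every $p$

The complex theorem of [1] covers only $p=2$. Changing the last step of §3 covers every exponent.

**Proposition.** *For $F=\mathbb C$ and $1\le p<\infty$, the theorem holds with $\kappa=16p\Delta/h$.*

*Proof.* Keep the notation of §3. As in (2), $\|\Phi(g-\xi f)\|_p\le R+\|z-\xi\|_w$ for every $\xi\in\mathbb T$. So we need $\xi\in\mathbb T$ with $\|z-\xi\|_w\le\kappa R$. If $h=\infty$, at most one vertex has positive weight and this is trivial. Assume $0<h<\infty$.

We use the classical level-set proof of Cheeger's inequality; see [8] for an $\ell^p$ version. Let $a:V\to[0,\infty)$ be bounded, with $w(\{a>0\})\le W/2$. Apply the definition of $h$ to the sets $\{a^p>t\}$ and integrate over $t>0$. This gives
$$
\begin{aligned}
h\|a\|_w^p&\le\sum_{uv\in E}w_{uv}|a_u^p-a_v^p|\\
&\le p\sum_{uv\in E}w_{uv}|a_u-a_v|\max(a_u,a_v)^{p-1}\\
&\le p\,\mathcal E(a)^{1/p}\big(\Delta\|a\|_w^p\big)^{1-1/p}.
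\end{aligned}
$$
The last step uses Hölder's inequality and $\sum_{e\ni v}w_e\le\Delta w_v$, which is (1) with $x=f$. Hence
$$\|a\|_w\le p\,\Delta^{1-1/p}h^{-1}\mathcal E(a)^{1/p}.$$

Choose $c\in\mathbb C$ whose real and imaginary parts are weighted medians of $\operatorname{Re}z$ and $\operatorname{Im}z$. The positive and negative parts of $\operatorname{Re}(z-c)$ and $\operatorname{Im}(z-c)$ are four admissible functions $a$, each with $\mathcal E(a)\le\mathcal E(z)$. Summing the four bounds and using (3) gives $\|z-c\|_w\le8p\Delta R/h$.

Finally, let $\xi$ be a point of $\mathbb T$ nearest to $c$. Since $z_v\in\mathbb T$,
$$|z_v-\xi|\le|z_v-c|+|c-\xi|\le2|z_v-c|$$
for every $v$. Thus $\|z-\xi\|_w\le16p\Delta R/h$. ∎

### 4.3. Repeated functionals

The norm in (S) counts a functional once for each $\Phi_v$ that contains it, as in [1, §4]. One could instead count each distinct functional only once. If $\phi\ne0$ belongs to $N$ of the families $\Phi_v$, then $\phi=\phi P_v$ for each of them, so
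$$
N|\phi(x)|^p\le\|\phi\|^p\sum_v\|P_vx\|^p\le K^p\|\phi\|^p\|x\|^p\qquad(x\in\mathcal B).
$$
Hence $N\le K^p$. The two norms therefore differ by a factor of at most $K$, and the theorem holds under the second convention with $KC_0$ in place of $C_0$.
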